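\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sH}{\mathcal H}
\newcommand{\sP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sass}[thm]{Standing Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Real-analytic injective martingale couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A martingale coupling of laws $\mu\leq_{cx}\nu$ is injective if it is the law of $(\theta(Y),Y)$ for some map $\theta$. We determine how regular $\theta$ can be. Let $(\mu,\nu)$ be an irreducible pair on $\R^d$, $d\geq2$, such that $\nu$ has a continuous positive density on an open convex set. Then $\theta$ can be taken to be a real-analytic local diffeomorphism if and only if $\mu$ has a lower semicontinuous density whose positivity set is connected. The resulting couplings are injective at \emph{every} point, and are dense among all martingale couplings.

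More generally, the martingale condition costs no regularity: $\theta$ can be taken of class $C^r$ as soon as some $C^r$ map pushes $\nu$ to $\mu$. For $r=0$ no density is needed, and the result also holds on the line. For $r\geq1$ it is false on the line.
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be integrable probability measures on $\R^d$, and let $\sM(\mu,\nu)$ be the set of laws of pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\E[Y|X]=X$. Strassen~\cite{Strassen} showed that such pairs exist exactly when $\mu\leq_{cx}\nu$. Unless $\mu=\nu$, the later value $Y$ cannot be a function of the earlier value $X$. The reverse is possible. On the line, and for atom-free $\nu$, Nutz et al.~\cite{NWZ} and Hobson and Norgilas~\cite{HN} construct martingale couplings with $X=\theta(Y)$. The coupling in \cite{HN} has a stronger, pointwise property: the supports of the conditional laws of $Y$ given $X$ partition the support of $\nu$.

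Once a transport map is known to exist, the next question is its regularity. The maps in \cite{HN,NWZ} are assembled from countably many pieces and typically jump where two pieces meet. Is this forced by the martingale condition? We show that it is not, and that in dimension two or more $\theta$ can even be real-analytic.

Throughout, $\Omega\subseteq\R^d$ is an open convex set with $\nu(\Omega)=1$. We say that a probability measure \emph{fills} an open set if it is atom-free, is concentrated on that set, and charges each of its non-empty open subsets. Following Backhoff-Veraguas et al.~\cite{BBST}, a pair $\mu\leq_{cx}\nu$ is \emph{irreducible} if, whenever $\mu(A)>0$ and $\nu(B)>0$, some $\pi\in\sM(\mu,\nu)$ charges $A\times B$. This holds, for instance, if $\nu$ is the convolution of $\mu$ with a centred law having a positive density. We write $f_\#\nu$ for the image of $\nu$ under $f$, $\supp$ for the closed support, and $C^\omega$ for the class of real-analytic maps.

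\begin{defn}
A \emph{martingale map} is a Borel map $\theta:\Omega\to\Omega$ such that, for $Y\sim\nu$, the law $\pi^\theta$ of $(\theta(Y),Y)$ belongs to $\sM(\mu,\nu)$. The coupling $\pi^\theta$ is \emph{strongly injective} if it has a disintegration $\mu(dx)\pi_x(dy)$ such that, for every $x\in\theta(\Omega)$, the probability measure $\pi_x$ has mean $x$ and
\[
\supp(\pi_x)\cap\Omega=\theta^{-1}(x).
\]
\end{defn}

In a strongly injective coupling each point of $\Omega$ lies in the support of exactly one $\pi_x$. This is the $d$-dimensional form of what \cite{HN} calls strong injectivity on the irreducible component. Our main result is:

\begin{thm}\label{thm:main}
Suppose $d\geq2$, $(\mu,\nu)$ is irreducible, and $\nu$ has a continuous, strictly positive density on $\Omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ has a lower semicontinuous density $\rho:\R^d\to[0,\infty]$ such that $\{\rho>0\}$ is connected.
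\item[(ii)] Some $C^1$ local diffeomorphism $\Omega\to\R^d$ pushes $\nu$ to $\mu$.
\item[(iii)] There is a martingale map $\theta$ which is a real-analytic local diffeomorphism and for which $\pi^\theta$ is strongly injective.
\end{enumerate}
When these hold, the couplings in (iii) are weakly dense in $\sM(\mu,\nu)$.
\end{thm}

The second result says that the only obstructions to regularity are those already present without the martingale condition. It also covers singular laws, and the line.

\begin{thm}\label{thm:free}
Suppose $d\geq1$, $(\mu,\nu)$ is irreducible, and $\nu$ fills $\Omega$.
\begin{enumerate}
\item[(a)] There is a continuous martingale map if and only if some continuous map $\Omega\to\Omega$ pushes $\nu$ to $\mu$.
\item[(b)] Suppose $d\geq2$ and $\nu$ has a continuous, strictly positive density on $\Omega$. For $r\in\{1,2,\dots,\infty,\omega\}$, there is a $C^r$ martingale map if and only if some $C^r$ map $\Omega\to\Omega$ pushes $\nu$ to $\mu$.
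\item[(c)] Suppose $\mu$ fills an open convex set. Then there is a continuous martingale map $\theta$ for which $\pi^\theta$ is strongly injective. If $d\geq2$ we can also arrange that $\theta$ is a local homeomorphism and $x\mapsto\pi_x$ is weakly continuous.
\end{enumerate}
In each case the couplings $\pi^\theta$, if there are any, are weakly dense in $\sM(\mu,\nu)$.
\end{thm}

By density, a martingale optimal transport problem with a bounded continuous cost has the same value when it is restricted to these regular maps.

\begin{rem}\label{rem:entire}
Suppose $d\geq2$ and $(\mu,\nu)$ is irreducible, with continuous, strictly positive densities $\rho_\mu,\rho_\nu$ on $\R^d$. Then the construction gives a map $\theta$ which extends holomorphically to $\C^d$, has $\det D\theta>0$ on $\R^d$, and satisfies, for every $x\in\R^d$,
\[
\sum_{y:\,\theta(y)=x}\frac{\rho_\nu(y)}{\det D\theta(y)}=\rho_\mu(x),
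\qquad
\sum_{y:\,\theta(y)=x}(y-x)\frac{\rho_\nu(y)}{\det D\theta(y)}=0 .
\]
The densities may be nowhere differentiable. For merely continuous densities there need not be any $C^1$ \emph{diffeomorphism} pushing $\nu$ to $\mu$; see Burago and Kleiner~\cite{BK} and McMullen~\cite{McMullen}.
\end{rem}

The closest earlier work concerns Borel maps. Nutz et al.~\cite{NWZ}, who speak of backward Monge martingale transports, prove density as well as existence on the line, and raise the problem in higher dimensions. Ercan~\cite{Ercan} proves existence and density in $\R^d$ under several hypotheses, including the case where some martingale coupling has full-dimensional conditional laws, and gives an atom-free pair in $\R^4$ with no martingale map. Maps of the same kind, with the first marginal left free, arise in Kramkov and Xu~\cite{KX} and Kramkov and S\^irbu~\cite{KS}. What is new here is the regularity of $\theta$, the exact conditions for it, and strong injectivity beyond the line. Our results do not contain the theorem of \cite{HN}, which allows reducible pairs and arbitrary supports in $\R$, and unlike the construction there ours is not explicit.

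The proof makes no use of shadows or curtain couplings. We define the map on larger and larger cubes. The part of $\nu$ outside the current cube is coupled by a strictly positive kernel, which we call a reserve, in such a way that the marginal and martingale conditions hold exactly at every stage. Any sufficiently small error made inside the cube can be passed to the reserve. To enlarge the cube we cut the new shell into small cells and spread each cell over a large ball. For $d\geq2$ the maps on the cells can be joined into one local diffeomorphism, with so little mass in the joints that they count as a small error. So does the change needed to make the map analytic.

Working with a strict relaxed solution which absorbs errors is an idea from convex integration, see Gromov~\cite{Gromov}, and the passage to analytic maps follows Whitney~\cite{Whitney}. Repairing conditional means with a positive product component is also used in \cite{Ercan}, to prove stability. For the flexibility of diffeomorphisms in transport without a martingale condition, see Brenier and Gangbo~\cite{BG}.

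The paper is organised as follows. Section~\ref{sec:examples} gives examples which explain the hypotheses. Section~\ref{sec:reduction} reduces both theorems to a single statement, Theorem~\ref{thm:core}. Section~\ref{sec:notation} collects preliminaries, and Section~\ref{sec:reserve} develops reserves. Theorem~\ref{thm:core} is then proved for $d=1$ in Section~\ref{sec:line} and for $d\geq2$ in Section~\ref{sec:higher}.

\section{Examples}\label{sec:examples}

We use repeatedly that a martingale map cannot be one-to-one when $\mu\neq\nu$, since then $Y=\E[Y|\theta(Y)]=\theta(Y)$. The first example shows what a continuous martingale map looks like on the line.

\begin{eg}
Let $\mu\sim U[-1,1]$ and $\nu\sim U[-2,2]$. It is observed in \cite{HN} that the left-curtain coupling of Beiglb\"ock and Juillet~\cite{BJ} is injective for this pair. The map is $\theta(y)=-2y-3$ for $y\leq-1$ and $\theta(y)=(2y-1)/3$ for $y\geq-1$. It is continuous, with a corner at $-1$.
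\end{eg}

The corner cannot be avoided. The same argument explains why local diffeomorphisms appear in Theorem~\ref{thm:main}.

\begin{eg}\label{eg:critical}
Suppose $\mu\neq\nu$, $\mu$ has a bounded density, and $\nu$ has a continuous, strictly positive density on $\Omega$. Let $\theta$ be a martingale map which is differentiable at $y\in\Omega$. If $\det D\theta(y)=0$, then the ball of radius $\epsilon$ about $y$, whose $\nu$-mass is of order $\epsilon^d$, is mapped into a set of $\mu$-mass $o(\epsilon^d)$. This is impossible, so $\det D\theta(y)\neq0$.

If $d=1$ and $\theta$ is differentiable everywhere, Rolle's theorem now makes $\theta$ one-to-one. Hence on the line there is no differentiable martingale map, even between two distinct Gaussian laws. If $d\geq2$, a $C^1$ martingale map cannot be a proper map from $\Omega$ to an open convex set, because it would be a covering map and so one-to-one.
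\end{eg}

Irreducibility cannot be dropped from Theorem~\ref{thm:main} or Theorem~\ref{thm:free}(b).

\begin{eg}
Let $\nu=N(0,1)\otimes N(0,1)$ and $\mu=N(0,1)\otimes N(0,\frac12)$, so that a linear isomorphism pushes $\nu$ to $\mu$. Every martingale coupling has $\E[(Y_1-X_1)^2]=0$. A $C^1$ martingale map would therefore have the form $(y_1,\theta_2(y))$, with $\partial_2\theta_2\neq0$ by Example~\ref{eg:critical}. It would be one-to-one, so none exists.
\end{eg}

Finally, on the line the condition in Theorem~\ref{thm:free}(a) is simple.

\begin{eg}
Suppose $d=1$, $(\mu,\nu)$ is irreducible and $\nu$ fills $\Omega$. If a continuous map $f$ pushes $\nu$ to $\mu$, then $\supp(\mu)$ is the closure of the interval $f(\Omega)$. Conversely, if $\supp(\mu)$ is an interval then the increasing map from $\nu$ to $\mu$ is continuous, and it takes values in $\Omega$ because $\mu(\Omega)=1$. So a continuous martingale map exists if and only if $\supp(\mu)$ is an interval. Atoms of $\mu$ are allowed.
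\end{eg}

\section{Reductions of the problem}\label{sec:reduction}

We write $\mu$ and $\nu$ as images of regular measures on $\R^d$, and look for a map between those measures.

\begin{thm}\label{thm:core}
Let $\lambda,\eta$ be probability measures on $\R^d$ with continuous, strictly positive densities $\rho_\lambda,\rho_\eta$. Let $b:\R^d\to\Omega$ be continuous and let $H:\R^d\to\Omega$ be a homeomorphism. Suppose $\mu=b_\#\lambda$ and $\nu=H_\#\eta$ form an irreducible pair. Then there are a continuous map $T:\R^d\to\R^d$ and probability measures $(\kappa_z)_{z\in\R^d}$ such that
\begin{equation}\label{eq:disint}
\lambda(dz)\kappa_z(dw)=\eta(dw)\delta_{T(w)}(dz)
\end{equation}
and, for every $z\in\R^d$,
\begin{equation}\label{eq:fibre}
\int H\,d\kappa_z=b(z),\qquad \supp(\kappa_z)=T^{-1}(z).
\end{equation}
If $d\geq2$ then $T$ extends holomorphically to $\C^d$, $\det DT>0$ on $\R^d$, the map $z\mapsto\kappa_z$ is weakly continuous, and
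\begin{equation}\label{eq:weights}
\rho_\lambda(z)\kappa_z=\sum_{w\in T^{-1}(z)}\frac{\rho_\eta(w)}{\det DT(w)}\,\delta_w,\qquad z\in\R^d .
\end{equation}
Moreover, $(b\circ T,H)_\#\eta$ can be placed in any weak neighbourhood of any $\pi\in\sM(\mu,\nu)$.
\end{thm}

To apply this to Theorem~\ref{thm:main} we need to represent $\mu$ by an analytic $b$. For a $C^1$ local diffeomorphism $f$ write
\[
f_*u(x)=\sum_{z\in f^{-1}(x)}\frac{u(z)}{|\det Df(z)|}.
\]
If $u$ is a density then $f_*u$ is a density of the image measure. If $u$ is continuous with compact support then so is $f_*u$, as one sees from a partition of unity.

\begin{lem}\label{lem:lsc}
Suppose $d\geq2$ and $\rho$ is a lower semicontinuous probability density such that $U=\{\rho>0\}$ is connected. Then $\rho=b_*\rho_\lambda$ for some real-analytic local diffeomorphism $b$ from $\R^d$ onto $U$ and some continuous, strictly positive density $\rho_\lambda$.
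\end{lem}

The proof uses a map with infinitely many sheets, which will also be central in Section~\ref{sec:higher}. For $d\geq2$ define $\iota:\R\times\R\times\R^{d-2}\to\R^d$ by
\[
\iota(u,s,t)=(s+r\cos s,\ r\sin s,\ t),\qquad r=1+e^u .
\]

\begin{lem}\label{lem:spiral}
We have $\det D\iota>0$. For each integer $m$ there is a smooth map $\sigma_m:\{z\in\R^d:z_1<2\pi m\}\to\R^d$ such that $\iota\circ\sigma_m$ is the identity and the second coordinate of $\sigma_m$ lies in $2\pi m+(\pi/2,3\pi/2)$.
\end{lem}

\begin{proof}
The determinant is $e^u(r-\sin s)$. Adding $2\pi$ to $s$ translates $\iota$ by $2\pi$ in the first coordinate, so it is enough to find $\sigma_0$. For $z_1<0$ the map $s\mapsto\pi+\arctan(z_2/(z_1-s))$ sends $[\pi/2,3\pi/2]$ into its interior and has Lipschitz constant at most $1/\pi$. Its fixed point $s$ depends smoothly on $z$. Put $r=(z_1-s)/\cos s$. Then $r>\pi/2>1$, $s+r\cos s=z_1$ and $r\sin s=z_2$.
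\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lsc}]
We first spread $\R^d$ over the open set $U$; compare Forn{\ae}ss and Stout~\cite{FS}. Cover $U$ by a sequence of cylinders $x_i+\{(s,y)\in\R\times\R^{d-1}:|s|<r_i,\,|y|<r_i\}$ with $\dist(x_i,U^c)>2r_i$. Since $U$ is connected and $d\geq2$, there is a smooth unit-speed curve $c:\R\to U$ which runs along the axes of these cylinders during disjoint closed time intervals $I_i$ tending to infinity. (Join the axes by polygonal paths, round the corners, and insert loops to add length.) Let $n_1,\dots,n_{d-1}$ be a smooth orthonormal frame normal to $c$. Choose a smooth function $r>0$ with $r|c''|<1$, $r<\dist(c,U^c)$, and $r=r_i$ on $I_i$. The map
\[
(s,y)\mapsto c(s)+r(s)\sum_jy_jn_j(s),\qquad s\in\R,\ |y|<1,
\]
has image $U$ and Jacobian $\pm r^{d-1}(1-r\sum_jy_j\,n_j\cdot c'')\neq0$. Its domain is diffeomorphic to $\R^d$, so we have a smooth local diffeomorphism $b_0$ from $\R^d$ onto $U$.

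Take a locally finite cover of $\R^d$ by compact sets $K_i$. By the inverse function theorem, a map which is close enough to $b_0$ in $C^1$ on the unit neighbourhood of $K_i$ is a local diffeomorphism into $U$ there, and its image contains $b_0(K_i)$. Real-analytic maps are dense in the strong $C^1$ topology (Whitney~\cite[Lemma 6]{Whitney}), so there is a real-analytic local diffeomorphism $b_1$ from $\R^d$ onto $U$. Set $b=b_1\circ\iota$. By Lemma~\ref{lem:spiral}, $U$ is covered by open balls over each of which $b$ has smooth right inverses with image outside any given compact set.

Let $(\chi_i)_{i\geq1}$ be a locally finite partition of unity in $C_c(\R^d)$. Since $\rho$ is bounded away from zero on compact subsets of $U$, there are $c_i>0$ with $c_i\,b_*\chi_i\leq2^{-i}\min(1,\rho)$. Then $u_0=\sum_ic_i\chi_i$ is continuous and strictly positive, and $b_*u_0$ is continuous and at most $\rho$. The function $\rho-b_*u_0$ is non-negative and lower semicontinuous. It is therefore a sum $\sum_{m\geq1}f_m$ of non-negative functions in $C_c(U)$, and we may take each $f_m$ to be supported in one of the balls above. Using a right inverse, write $f_m=b_*u_m$, where $u_m\in C_c(\R^d)$ is non-negative and vanishes on $\{|z|\leq m\}$. Take $\rho_\lambda=\sum_{m\geq0}u_m$.
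\end{proof}

\begin{prop}\label{prop:reduction}
Theorem~\ref{thm:core} implies Theorem~\ref{thm:main}, Theorem~\ref{thm:free} and Remark~\ref{rem:entire}.
\end{prop}

\begin{proof}
In the setting of Theorem~\ref{thm:core} put $\theta=b\circ T\circ H^{-1}$. Let $W\sim\eta$, $Y=H(W)$ and $Z=T(W)$. By \eqref{eq:disint} and \eqref{eq:fibre}, $Z\sim\lambda$ and $\E[Y|Z]=b(Z)=\theta(Y)$. So $\theta$ is a martingale map, and $\pi^\theta=(b\circ T,H)_\#\eta$. The density statements follow from the last sentence of Theorem~\ref{thm:core}, and it remains to choose $(\lambda,\eta,b,H)$. For Remark~\ref{rem:entire} take $b$ and $H$ to be the identity.

If $\nu$ fills $\Omega$ we may take $\eta$ to be the standard Gaussian law. For $d=1$, $H$ is the increasing rearrangement. For $d\geq2$, identify both $\Omega$ and $\R^d$ with $(0,1)^d$ and use the theorem of Oxtoby and Ulam~\cite[Theorem 2]{OU}: an atom-free probability measure on $[0,1]^d$ which charges all non-empty open sets and not the boundary is the image of Lebesgue measure under a homeomorphism of the cube.

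If $\nu$ has a continuous, strictly positive density on $\Omega$, we may instead take $H$ to be the gradient of $w\mapsto\log\int_\Omega e^{w\cdot y-|y|^2}dy$, and $\eta=H^{-1}_\#\nu$. This $H$ is the mean-value map of a regular exponential family, and so is a real-analytic diffeomorphism from $\R^d$ onto $\Omega$; see \cite[Theorem 9.2]{BN}.

In parts (a) and (b) of Theorem~\ref{thm:free} necessity is trivial. If $f:\Omega\to\Omega$ pushes $\nu$ to $\mu$, take $\lambda=\eta$ and $b=f\circ H$, using the first choice of $H$ for (a) and the second for (b). Then $\theta$ is in the same class as $f$. For (c), use the first choice for both $\mu$ and $\nu$, so that $b$ is a homeomorphism onto its image, and put $\pi_x=H_\#\kappa_{b^{-1}(x)}$.

In Theorem~\ref{thm:main}, (iii) clearly implies (ii). If $f$ is as in (ii) then $f_*\rho_\nu$ is an increasing limit of continuous functions and is positive exactly on $f(\Omega)$, which gives (i). Assume (i). The open set $U=\{\rho>0\}$ lies in $\overline\Omega$, hence in $\Omega$. Take $b,\lambda$ from Lemma~\ref{lem:lsc} and the analytic $H$. Then $\theta$ is a real-analytic local diffeomorphism onto $U$, and a disintegration of $\pi^\theta$ is
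\[
\pi_x=\sum_{z\in b^{-1}(x)}\frac{\rho_\lambda(z)}{\rho(x)|\det Db(z)|}\,H_\#\kappa_z .
\]
On the $\mu$-null set of $x\in U$ where $\rho(x)=\infty$ or this measure is not integrable, replace the coefficients by strictly positive ones which sum to one and make it integrable. Now every $\pi_x$ has mean $x$. By \eqref{eq:weights} it is concentrated on $\theta^{-1}(x)$ and charges each point of this set, which is closed in $\Omega$. This gives (iii).
\end{proof}

\section{Notation and preliminaries}\label{sec:notation}

\begin{sass}
From now on $\lambda,\eta,b,H,\mu,\nu$ are as in Theorem~\ref{thm:core}.
\end{sass}

Write $B_r$ for the closed ball of radius $r$ about the origin, $V_n=(-n,n)^d$ (so that $V_0=\emptyset$), and $|A|$ for the Lebesgue measure of $A$. Set $\ell=(1,H):\R^d\to\R^{d+1}$.

\subsection{Measures and means}

Let $\sH$ consist of the $1$-Lipschitz functions on $\R^d$ which are bounded by one, together with the functions $f\circ H$ where $f$ is $1$-Lipschitz and $f(0)=0$. On compact sets $\sH$ is bounded and equicontinuous. It contains the components of $\ell$, and $|h|\leq1+|H|$ for $h\in\sH$. For a finite signed measure $m$ which integrates $H$, write $m(h)=\int h\,dm$ and
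\[
\|m\|=\sup_{h\in\sH}|m(h)|.
\]
If a sequence of positive measures $m_n$ is Cauchy for this norm, then it converges weakly to some $m$, and $m_n(\ell)\to m(\ell)$. Indeed, the bounded Lipschitz metric is complete, and $H$ is uniformly integrable because $(|H|-c)^+\in\sH$ for all $c\geq0$.

\begin{lem}\label{lem:means}
Let $n\geq0$ and let $K\subset\Omega$ be compact. There are bounded Borel functions $\psi:\R^d\to\R^{d+1}$ and $q:K\times\R^d\to[0,\infty)$, with $\psi(w)$ and $q(x,w)$ vanishing for $w$ outside a bounded subset of $V_n^c$, such that
\[
\int\ell(w)\,(v\cdot\psi(w))\,\eta(dw)=v\quad(v\in\R^{d+1}),
\qquad
\int\ell(w)q(x,w)\,\eta(dw)=(1,x)\quad(x\in K).
\]
If $n=0$ we may take $\psi$ to vanish outside $B_1$.
\end{lem}

\begin{proof}
Let $E\subset V_n^c$ be any ball. Since $H$ is open, the matrix $G=\int_E\ell\ell^{\top}d\eta$ is invertible. Take $\psi=I_EG^{-1}\ell$.

Consider the points $\int Hf\,d\eta$, where $f$ is a bounded probability density with respect to $\eta$ which has bounded support in $V_n^c$. They form a convex set whose closure contains $\Omega\setminus H(\overline{V_n})$. The convex hull of the latter set is $\Omega$, which is open, so every point of $\Omega$ arises in this way. Choose $x_1,\dots,x_m\in\Omega$ whose convex hull contains $K$, with corresponding densities $f_i$. Write $x=\sum_it_i(x)x_i$ with Borel convex weights, and take $q(x,w)=\sum_it_i(x)f_i(w)$.
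\end{proof}

\subsection{Diffeomorphisms}\label{ssec:diffeo}

In Section~\ref{sec:higher} we use three classical results. All maps in them are smooth.

\begin{enumerate}
\item[(D1)] (Greene and Shiohama~\cite{GS}.) Let $V\subset\R^d$ be an open cube, $D\subset\R^d$ an open ball, and $\omega$ a smooth, strictly positive function on $D$ with integral $|V|$. There is a diffeomorphism $G:V\to D$ with $(\omega\circ G)\det DG=1$.
\item[(D2)] (Moser~\cite{Moser}.) Let $N\subseteq\R^d$ be open and connected. Let $J>0$ be smooth, equal to one outside a compact subset of $N$, and such that $\int_N(J-1)=0$. There is a compactly supported diffeomorphism $\Phi$ of $N$ with $(J\circ\Phi)\det D\Phi=1$.
\item[(D3)] (The disc theorem, Palais~\cite{Palais}; see Hirsch~\cite[Section 8.3]{Hirsch}.) Let $d\geq2$, let $N\subseteq\R^d$ be open and connected, and let $C\subset N$ be a finite disjoint union of smoothly embedded closed $d$-discs. Then $N\setminus C$ is connected, and every orientation-preserving embedding $C\to N$ extends to a compactly supported diffeomorphism of $N$.
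\end{enumerate}
In (D3) the case of several discs follows from that of one, applied successively in the complement of the discs already placed.

\section{A building block: partial couplings and reserves}\label{sec:reserve}

\begin{defn}
Let $V$ be an open cube, or empty. A \emph{partial coupling on $V$} is a family $\Lambda=(\Lambda_z)_{z\in\R^d}$ of finite positive measures on $\overline V$ such that $z\mapsto\Lambda_z$ is $\|\cdot\|$-continuous with compact support, and $\int\Lambda_z\,dz=\eta|_V$. A \emph{reserve} for $\Lambda$ is a Borel function $k:\R^d\times V^c\to(0,\infty)$ such that
\begin{enumerate}
\item[(R1)] $z\mapsto k(z,\cdot)$ is continuous into $L^1((1+|H|)\eta|_{V^c})$;
\item[(R2)] $k$ is bounded away from zero on bounded sets;
\item[(R3)] $\int k(z,w)\,dz=1$ for $\eta$-a.e.\ $w\in V^c$;
\item[(R4)] the measure $\Pi_z=\Lambda_z+k(z,\cdot)\eta|_{V^c}$ satisfies $\Pi_z(\ell)=\rho_\lambda(z)(1,b(z))$ for every $z$.
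\end{enumerate}
We then call $\Pi$ a \emph{completion} of $\Lambda$.
\end{defn}

For a completion $\Pi$, the measure $dz\,\Pi_z(dw)$ has marginals $\lambda$ and $\eta$, and its image under $(z,w)\mapsto(b(z),H(w))$ lies in $\sM(\mu,\nu)$. We compare two completions by
\[
\Delta_n(\Pi,\Pi')=\sup_{z\in B_n}\|\Pi_z-\Pi'_z\|+\int\|\Pi_z-\Pi'_z\|\,dz .
\]

\subsection{The initial reserve}

Irreducibility is used only in the next lemma.

\begin{lem}\label{lem:coercive}
For each compact $L\subset\Omega$ there is $c>0$ such that every Lipschitz convex $f:\R^d\to\R$ satisfies
$c\sup_L|f-a|\leq\nu(f)-\mu(f)$
for some affine function $a$.
\end{lem}

\begin{proof}
Choose open balls $E_1,\dots,E_m\subset\Omega$ such that $L$ lies in the convex hull of $y_1,\dots,y_m$ whenever $y_i\in E_i$. By irreducibility there is $\pi^1\in\sM(\mu,\nu)$ for which $A_1=\{x:\pi^1_x(E_1)>0\}$ has positive $\mu$-measure, then $\pi^2$ for which $A_2=\{x\in A_1:\pi^2_x(E_2)>0\}$ has positive measure, and so on. Let $\bar\pi$ be the average of $\pi^1,\dots,\pi^m$. There are $\delta>0$ and a set $A$ with $\mu(A)>0$ such that, for $x\in A$, $\bar\pi_x$ has mean $x$ and gives mass at least $\delta$ to each $E_i$.

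The function $\bar\pi_x(f)-f(x)$ is $\mu$-a.e.\ non-negative, with integral $\nu(f)-\mu(f)$. So it is at most $(\nu(f)-\mu(f))/\mu(A)$ at some $x\in A$. Let $a$ support $f$ at this point. Since $f-a$ is non-negative and convex,
\[
\bar\pi_x(f)-f(x)=\bar\pi_x(f-a)\geq\delta\max_i\inf_{E_i}(f-a)\geq\delta\sup_L(f-a).\qedhere
\]
\end{proof}

\begin{rem}
On the line $\nu(f)-\mu(f)=\int D_{\mu,\nu}\,df'$, where $D_{\mu,\nu}(x)=\int(x-y)^+(\nu-\mu)(dy)$. So the lemma, and with it all our results for $d=1$, holds whenever $D_{\mu,\nu}>0$ on $\Omega$. This is the notion of irreducibility used in \cite{HN}.
\end{rem}

\begin{prop}\label{prop:start}
The zero partial coupling on $V_0=\emptyset$ has a completion $\Pi$. It can be chosen so that the image of $dz\,\Pi_z(dw)$ under $(b,H)$ lies in any given weak neighbourhood of any $\pi\in\sM(\mu,\nu)$.
\end{prop}

\begin{proof}
Let $\sP$ be the set of couplings of $\lambda$ and $\eta$ under which the conditional mean of $H(w)$ given $z$ is $b(z)$. It contains $P^0=\lambda(dz)(H^{-1}_\#\pi_{b(z)})(dw)$, whose image is $\pi$.

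First, for each $n\geq1$ we find $P^n\in\sP$ which dominates a positive multiple of $\lambda|_{B_n}\otimes\eta|_{B_n}$. Let $\bar\eta=\eta|_{B_n}/\eta(B_n)$. For small $t>0$ the points $x_z=(b(z)-t\bar\eta(H))/(1-t)$, $z\in B_n$, form a compact subset of $\Omega$. With $q$ from Lemma~\ref{lem:means}, put
\[
\tau_z=t\bar\eta+(1-t)q(x_z,\cdot)\eta,\qquad \mu'=b_\#(\lambda|_{B_n}),\qquad \nu'=\int_{B_n}H_\#\tau_z\,\lambda(dz).
\]
Then $\tau_z(\ell)=(1,b(z))$. The measures $\mu'$ and $\nu'$ have the same mass and mean and are carried by a compact set $L\subset\Omega$, and $\nu'$ is at most a multiple of $\nu$. By Lemma~\ref{lem:coercive},
\[
\nu'(f)-\mu'(f)\leq\tfrac2c\,(\nu(f)-\mu(f))
\]
for all Lipschitz convex $f$. Hence, for small $\epsilon\in(0,1)$, the measures $\mu-\epsilon\mu'$ and $\nu-\epsilon\nu'$ are positive and in convex order. Strassen's theorem gives a martingale kernel $(\pi'_x)$ between them. Take
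\[
P^n=\epsilon\lambda|_{B_n}(dz)\tau_z(dw)+(\lambda-\epsilon\lambda|_{B_n})(dz)(H^{-1}_\#\pi'_{b(z)})(dw).
\]

Let $P=(1-\gamma)P^0+\gamma\sum_{n\geq1}2^{-n}P^n$, with $\gamma>0$ small. Then $P\in\sP$, its image is close to $\pi$, and $P\geq c_n\lambda|_{B_n}\otimes\eta|_{B_n}$ for some $c_n>0$. It remains to regularise $P$ in $z$.

Let $(\chi_i)$ be a locally finite continuous partition of unity whose supports are non-empty and have diameter at most $\delta\leq1$. Put $\lambda_i=\lambda(\chi_i)$ and $b_i=\lambda(\chi_ib)/\lambda_i$. The probability measure $\lambda_i^{-1}\int\chi_i(z)P(dz,\cdot)$ has a bounded density $f_i$ with respect to $\eta$, and $\eta(Hf_i)=b_i$. We have $\sum_i\lambda_if_i=1$ almost everywhere, and we choose versions with $f_i\geq c_n$ on $B_n$ whenever $\supp(\chi_i)\subseteq B_n$. Set $e=b-\sum_i\chi_ib_i$, so that $\lambda(e)=0$, and define
\[
k(z,w)=\rho_\lambda(z)\Big(\sum_i\chi_i(z)f_i(w)+(0,e(z))\cdot\psi(w)\Big),
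\]
where $\psi$ comes from Lemma~\ref{lem:means} and vanishes outside $B_1$. Properties (R1), (R3) and (R4) hold by construction. Whatever the partition, the sum over $i$ is at least $c_{n+1}$ on $B_n\times B_n$. Since $b$ is continuous, we can take the partition so fine that $|e|\leq\delta$ everywhere and $|e(z)|\sup|\psi|\leq c_{n+1}/2$ for $n-1\leq|z|\leq n$, for every $n$. Then (R2) holds.

Finally, $k(z,w)\,dz\,\eta(dw)$ is obtained from $P$ by moving $z$ a distance at most $\delta$ and adding a term of total variation at most $\delta\sup|\psi|$. So it tends weakly to $P$ as $\delta\downarrow0$.
\end{proof}

\subsection{Absorbing errors and enlarging the cube}

\begin{lem}\label{lem:absorb}
Let $\Lambda$ be a partial coupling on $V_{n+1}$ with completion $\Pi$, let $K\subset\R^d$ be compact and let $\epsilon>0$. There is $\delta>0$ with the following property. If $\Lambda'$ is a partial coupling on $V_{n+1}$ with $\Lambda'_z=\Lambda_z$ for $z\notin K$ and $\sup_z\|\Lambda'_z-\Lambda_z\|<\delta$, then $\Lambda'$ has a completion $\Pi'$ with $\Delta_n(\Pi,\Pi')<\epsilon$.
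\end{lem}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:means}, vanishing outside a bounded set $E\subset V_{n+1}^c$. If $k$ is the given reserve, put
\[
k'(z,w)=k(z,w)+v(z)\cdot\psi(w),\qquad v(z)=\Lambda_z(\ell)-\Lambda'_z(\ell).
\]
The function $v$ is continuous, vanishes outside $K$, has integral zero, and satisfies $|v|\leq(d+1)\delta$. So $k'$ satisfies (R1), (R3) and (R4) for $\Lambda'$. Since $k$ is bounded away from zero on $K\times E$, we have $k'\geq k/2$ when $\delta$ is small. Also $\Delta_n(\Pi,\Pi')$ is at most a constant times $\delta$.
\end{proof}

A continuous map sends a bounded shell into a bounded set. Before defining our map on the next shell we must therefore arrange that distant points $z$ do not use that shell.

\begin{lem}\label{lem:truncate}
Let $\Lambda$ be a partial coupling on $V_n$ with completion $\Pi$, let $A=V_{n+1}\setminus V_n$ and let $\epsilon>0$. There is a partial coupling on $V_{n+1}$ of the form $\Lambda_z+\hat k(z,\cdot)\eta|_A$, with $\hat k\geq0$, which has a completion $\Pi'$ such that $\Delta_n(\Pi,\Pi')<\epsilon$.
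\end{lem}

\begin{proof}
Take $q$ from Lemma~\ref{lem:means} for the compact set $H(\overline A)$, vanishing for $w$ outside a bounded set $E\subset V_{n+1}^c$. For $f\in L^1(\eta|_A)$ put
\[
Sf(w)=\int_Aq(H(w'),w)f(w')\,\eta(dw').
\]
The operator $S$ is positive, $\int\ell\,Sf\,d\eta=\int_A\ell f\,d\eta$, and $|Sf|\leq(\sup q)\,I_E\int_A|f|\,d\eta$.

Fix a continuous probability density $\beta$ supported in $B_1$. For $R\geq n$ let $\zeta\in C_c(\R^d)$ satisfy $I_{B_R}\leq\zeta\leq1$. With $k$ the given reserve, set $r(w)=\int(1-\zeta(z))k(z,w)\,dz$ for $w\in A$. By (R3), $\bar r=\int_Ar\,d\eta$ tends to zero as $R\to\infty$. Define
\begin{align*}
\hat k(z,w)&=\zeta(z)k(z,w)+\beta(z)r(w), && w\in A,\\
k'(z,w)&=k(z,w)+(1-\zeta(z))\,S[k(z,\cdot)](w)-\beta(z)\,Sr(w), && w\in V_{n+1}^c .
\end{align*}
Both functions integrate to one in $z$ for almost every $w$, both are continuous in the sense of (R1), and $\hat k$ has compact support in $z$. Since $S$ preserves the integral of $\ell$, (R4) holds. The negative term in $k'$ vanishes outside $B_1\times E$ and is at most a constant times $\bar r$, so $k'\geq k/2$ for large $R$. Finally,
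\[
\|\Pi'_z-\Pi_z\|\leq C\Big((1-\zeta(z))\int_Ak(z,w)\,\eta(dw)+\beta(z)\bar r\Big)
\]
with $C$ independent of $R$. Hence $\Delta_n(\Pi,\Pi')\leq C(2+\sup\beta)\bar r$.
\end{proof}

By a \emph{profile} on an open ball $O$ we mean a continuous probability density on $\R^d$ which is smooth and strictly positive on $O$ and zero elsewhere.

\begin{prop}\label{prop:cells}
Let $\Lambda$ be a partial coupling on $V_n$ with completion $\Pi$, and let $\epsilon>0$. There are an open ball $O\supset B_n$ centred at the origin, disjoint open cubes $Q_1,\dots,Q_N$ which tile $V_{n+1}\setminus V_n$ up to a null set, and profiles $\beta_1,\dots,\beta_N$ on $O$ with the following property. Suppose that, for each $j$, $\Lambda^j$ is a partial coupling on $Q_j$ of the form
\begin{equation}\label{eq:cell}
\Lambda^j_z(dw)=|Q_j|\,\beta_j(z)\,\rho_\eta(w)\,m^j_z(dw),
\end{equation}
where each $m^j_z$ is a probability measure on $\overline{Q_j}$. Then the partial coupling $\Lambda+\sum_j\Lambda^j$ on $V_{n+1}$ has a completion $\Pi'$ with $\Delta_n(\Pi,\Pi')<\epsilon$.
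\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:truncate} with $\epsilon/2$. Choose $O$ so that $\hat k(z,\cdot)=0$ for $z$ outside a compact subset of $O$. Let $\delta$ be given by Lemma~\ref{lem:absorb} for the new partial coupling, $K=\overline O$ and $\epsilon/2$.

For a tiling of $A$ by small cubes, put $a_j(z)=\int_{Q_j}\hat k(z,w)\,\eta(dw)$. Then $a_j\in C_c(O)$ has integral $\eta(Q_j)$, and $\sum_ja_j$ is a bounded function which does not depend on the tiling. Suppose for the moment that \eqref{eq:cell} holds with $a_j/\eta(Q_j)$ in place of $\beta_j$. Then, for any choice of the $m^j_z$,
\[
\Big\|\hat k(z,\cdot)\eta|_A-\sum_j\Lambda^j_z\Big\|
\leq\sum_ja_j(z)\sup_{h\in\sH}\ \sup_{w,w'\in\overline{Q_j}}\Big|h(w)-h(w')\frac{|Q_j|\rho_\eta(w')}{\eta(Q_j)}\Big| .
\]
On $\overline A$ the family $\sH$ is bounded and equicontinuous, and $\rho_\eta$ is continuous and strictly positive. So the right-hand side is less than $\delta/2$ for all $z$ if the tiling is fine enough. Fix such a tiling. Each $a_j/\eta(Q_j)$ is a uniform limit of profiles on $O$, so we can replace it by a profile $\beta_j$ and keep the supremum of the left-hand side below $\delta$.
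\end{proof}

\subsection{Passing to the limit}

Say that a partial coupling $\Lambda$ on $V$ is \emph{carried by} a map $T:V\to\R^d$ if $dz\,\Lambda_z(dw)=\eta|_V(dw)\delta_{T(w)}(dz)$.

\begin{lem}\label{lem:limit}
For $n\geq0$ let $\Pi^n$ be a completion of a partial coupling on $V_n$ carried by $T_n$. Suppose that $\Delta_n(\Pi^n,\Pi^{n+1})\leq2^{-n}\epsilon$ and that $T_n\to T$ pointwise. Then there is a weakly continuous family of probability measures $(\kappa_z)$ such that $\Pi^n_z\to\rho_\lambda(z)\kappa_z$ weakly and $\kappa_z(H)=b(z)$ for every $z$. Equation \eqref{eq:disint} holds, and the measure in \eqref{eq:disint} is within $2\epsilon$ of $dz\,\Pi^0_z(dw)$ in the bounded Lipschitz metric.
\end{lem}

\begin{proof}
The continuous maps $z\mapsto\Pi^n_z$ form a Cauchy sequence for $\|\cdot\|$, locally uniformly in $z$. Together with (R4) this gives the first assertion. For $f,h\in C_c(\R^d)$ and $n$ so large that $\supp(h)\subset V_n$,
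\[
\int f(z)\Pi^n_z(h)\,dz=\int f(T_n(w))h(w)\,\eta(dw).
\]
Dominated convergence on both sides gives \eqref{eq:disint}. The last claim follows by summing the integral terms in $\Delta_n$.
\end{proof}

In the next two sections we start from the completion $\Pi^0$ of Proposition~\ref{prop:start} and apply Lemma~\ref{lem:limit} with arbitrarily small $\epsilon$. Since $b$ and $H$ are continuous, the approximation statement in Theorem~\ref{thm:core} will then be automatic.

\section{The construction on the line}\label{sec:line}

On the line it is enough to let the map make one loop on each cell.

\begin{proof}[Proof of Theorem~\ref{thm:core} for $d=1$]
Suppose that $T$ has been defined on $V_n$ and carries a partial coupling with completion $\Pi^n$. Apply Proposition~\ref{prop:cells} with $2^{-n}\epsilon$, and write $O=(-R_n,R_n)$. For a cell $Q$ with profile $\beta$, put
\[
\beta^1(z)=\frac{z^+}{2R_n}\beta(z),\qquad
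\beta^2(z)=\Big(1-\frac{|z|}{2R_n}\Big)\beta(z),\qquad
\beta^3(z)=\frac{z^-}{2R_n}\beta(z).
\]
These continuous functions sum to $\beta$, and are positive exactly on $(0,R_n)$, $(-R_n,R_n)$ and $(-R_n,0)$ respectively. Divide $\overline Q$ into three consecutive intervals of lengths $|Q|\int\beta^i$. Let $T$ increase from $0$ to $R_n$ on the first, decrease to $-R_n$ on the second and increase to $0$ on the third, in such a way that Lebesgue measure on the $i$th interval is sent to $|Q|\beta^i(z)\,dz$. Each branch is a homeomorphism. If $w_i$ denotes its inverse, then
\begin{equation}\label{eq:loop}
z\mapsto|Q|\sum_{i=1}^3\beta^i(z)\rho_\eta(w_i(z))\,\delta_{w_i(z)}
\end{equation}
is a partial coupling on $Q$, carried by $T$ and of the form \eqref{eq:cell}. It is continuous because $\beta^i$ vanishes at the ends of the domain of $w_i$. Proposition~\ref{prop:cells} now provides $\Pi^{n+1}$.

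By induction $T$ is defined on $\R$. It is continuous, since it vanishes at the endpoints of every cell, and its fibres are locally finite. Lemma~\ref{lem:limit} gives \eqref{eq:disint} and $\kappa_z(H)=b(z)$, and $\rho_\lambda(z)\kappa_z$ is the sum of \eqref{eq:loop} over all cells. Hence $\supp(\kappa_z)=T^{-1}(z)$ unless $z$ is zero or one of the points $\pm R_n$.

For each of these countably many $z$ we redefine $\kappa_z$, which does not affect \eqref{eq:disint}. Since $R_n\to\infty$, the fibre $T^{-1}(z)$ is unbounded in both directions, so it contains points $w_\pm$ with $H(w_-)<b(z)<H(w_+)$. Take a law on the fibre which charges every point and integrates $H$. Mixing it, with a small weight, with a suitable law on $\{w_-,w_+\}$ gives a measure satisfying \eqref{eq:fibre}.
\end{proof}

\section{The construction in higher dimensions}\label{sec:higher}

Now let $d\geq2$. The folds of the previous section are replaced by the sheets of the map $\iota$ from Lemma~\ref{lem:spiral}: we look for $T$ in the form $\iota\circ g$.

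\begin{defn}
A smooth embedding $g$ of an open cube $V$ in $\R^d$ is \emph{admissible} if $g(V)$ is bounded, $\det Dg>0$, and $\det Dg(w)\to\infty$ as $w\to\partial V$. For such $g$ put
\[
\Lambda^g_z=\sum_{w\in V:\ \iota(g(w))=z}\frac{\rho_\eta(w)}{\det D(\iota\circ g)(w)}\,\delta_w .
\]
\end{defn}

For continuous $h$ let $F^g_h=(h\rho_\eta/\det Dg)\circ g^{-1}$ on $g(V)$, and $F^g_h=0$ elsewhere. Admissibility gives $F^g_h\in C_c(\R^d)$, and
\[
\Lambda^g_z(h)=\iota_*F^g_h(z).
\]
This is continuous in $z$ and vanishes outside $\iota(g(V))$. Since $\sH$ is relatively compact in $C(\overline V)$, the map $z\mapsto\Lambda^g_z$ is $\|\cdot\|$-continuous. By a change of variables, $\Lambda^g$ is therefore a partial coupling on $V$ carried by $\iota\circ g$.

The closure of a ball $D$ is covered by finitely many sets on which $\iota$ is one-to-one. So there is a constant $C_D$ such that
\begin{equation}\label{eq:bound}
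\sup|\iota_*F|\leq C_D\sup|F|\qquad\text{whenever $F$ vanishes outside $D$.}
\end{equation}

The next lemma joins several admissible embeddings into one. The ball $D$ is fixed before the tolerance $\delta$, which is what will allow us to use Lemma~\ref{lem:absorb}.

\begin{lem}\label{lem:join}
Let finitely many disjoint open cubes $Q_j$ tile an open cube $V$ up to a null set, and let $g_j:Q_j\to\R^d$ be admissible embeddings with disjoint images. Let $D$ be an open ball containing the closures of these images. For any compact sets $L_j\subset Q_j$ and any $\delta>0$ there is an admissible embedding $g$ of $V$ onto $D$ such that $g=g_j$ on $L_j$ and
\[
\sup_z\Big\|\Lambda^g_z-\sum_j\Lambda^{g_j}_z\Big\|<\delta .
\]
\end{lem}

\begin{proof}
Let $\omega_j=(1/\det Dg_j)\circ g_j^{-1}$ on $g_j(Q_j)$, so that $\int\omega_j=|Q_j|$. Fix a profile $\beta$ on $D$, and let $\bar\beta>0$ be its integral over $D\setminus\bigcup_jg_j(Q_j)$.

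Given $\gamma>0$, choose smoothly embedded closed discs $C_j,C_j'$ with $L_j\subseteq C_j\subset\operatorname{int}C_j'$ and $C_j'\subset Q_j$. Take them so large that $\sum_j|Q_j\setminus C_j|\leq\gamma$ and $\omega_j\leq\gamma$ outside $g_j(C_j)$. Choose $\zeta_j\in C^\infty_c(g_j(Q_j))$ with $0\leq\zeta_j\leq1$ and $\zeta_j=1$ on $g_j(C'_j)$. Put
\[
\omega=\sum_j\zeta_j\omega_j+c\Big(1-\sum_j\zeta_j\Big)\beta,
\]
where $c$ is determined by $\int_D\omega=|V|$. The mass $\sum_j\int(1-\zeta_j)\omega_j$ removed by the cut-offs lies in $(0,\gamma]$, so $0<c\leq\gamma/\bar\beta$. Thus $\omega$ is smooth and strictly positive on $D$ and tends to zero at $\partial D$. It equals $\omega_j$ on $g_j(C_j')$, and
\begin{equation}\label{eq:joint}
\omega\leq\gamma(1+\sup\beta/\bar\beta)\qquad\text{outside }\textstyle\bigcup_jg_j(C_j).
\end{equation}

By (D1) there is a diffeomorphism $G:V\to D$ with $(\omega\circ G)\det DG=1$. The embeddings $G^{-1}\circ g_j:C'_j\to V$ have disjoint images and Jacobian one. By (D3) they extend to a compactly supported diffeomorphism $\Phi_1$ of $V$. Its Jacobian $J$ equals one outside a compact subset of the connected open set $V\setminus\bigcup_jC_j$, and $\int_V(J-1)=0$. By (D2) there is a diffeomorphism $\Phi_2$ of $V$, equal to the identity on each $C_j$, such that $\Phi_1\circ\Phi_2$ has Jacobian one.

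Let $g=G\circ\Phi_1\circ\Phi_2$. Then $g=g_j$ on $C_j$ and $(\omega\circ g)\det Dg=1$, so $g$ is admissible. For $h\in\sH$ the functions $F^g_h$ and $\sum_jF^{g_j}_h$ agree on $\bigcup_jg_j(C_j)$. Elsewhere, by \eqref{eq:joint} and the choice of $C_j$, both are bounded by $C\gamma$, with $C$ independent of $h$ and $\gamma$. The result follows from \eqref{eq:bound} on taking $\gamma$ small.
\end{proof}

Call a map $P:\R^d\to\R^d$ \emph{entire} if it extends holomorphically to $\C^d$. The next lemma uses the Gaussian smoothing of Whitney~\cite{Whitney}.

\begin{lem}\label{lem:analytic}
Let $g$ be an admissible embedding of $V$ onto a ball $D$, let $B_{R'}\subset V$, and let $P$ be entire. For all small $t>0$ there are an entire map $P_t$ and an admissible embedding $g_t$ of $V$ onto $D$ such that $g_t=P_t$ on $B_{R'}$ and, as $t\downarrow0$,
\[
P_t\to g\ \text{ in }C^1(B_{R'}),\qquad \sup_z\|\Lambda^{g_t}_z-\Lambda^g_z\|\to0 .
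\]
If $g=P$ on $B_R$ for some $0<R\leq R'$, then also $P_t\to P$ uniformly on $\{\xi\in\C^d:|\xi|\leq R/3\}$.
\end{lem}

\begin{proof}
Take $\chi,\chi'\in C^\infty_c(V)$ with $\chi=1$ near $B_{R'}$ and $\chi'=1$ near $\supp(\chi)$. Let $f=\chi'(g-P)$, let $p_t$ be the density of $N(0,tI)$, and put
\[
P_t=P+f*p_t,\qquad g_t=g+\chi(P_t-g).
\]
Then $P_t$ is entire and $P_t\to g$ in $C^1$ on $\supp(\chi)$. So $g_t-g$ is supported in a fixed compact set and tends to zero in $C^1$. For small $t$ the map $g^{-1}\circ g_t$ is a compactly supported, $C^1$-small perturbation of the identity, and hence a diffeomorphism of $V$. Thus $g_t$ is admissible with image $D$. Also $F^{g_t}_h\to F^g_h$ uniformly on $\R^d$, and uniformly in $h\in\sH$, so \eqref{eq:bound} gives the convergence of the partial couplings.

For the last claim, $f$ vanishes on $B_R$. If $w\in\R^d$, $|w|\geq R$ and $|\xi|\leq R/3$, then
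\[
\operatorname{Re}\sum_i(\xi_i-w_i)^2=|\operatorname{Re}\xi-w|^2-|\operatorname{Im}\xi|^2\geq R^2/3 .
\]
Hence $|f*p_t(\xi)|\leq(2\pi t)^{-d/2}e^{-R^2/(6t)}\int|f|$, which tends to zero.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:core}, and so, by Proposition~\ref{prop:reduction}, of Theorems~\ref{thm:main} and \ref{thm:free}.

\begin{proof}[Proof of Theorem~\ref{thm:core} for $d\geq2$]
Start from $\Pi^0$, the empty embedding $g^0$, and $P^0=0$. We construct admissible embeddings $g^n$ of $V_n$, completions $\Pi^n$ of $\Lambda^{g^n}$, and entire maps $P^n$ such that $\Delta_n(\Pi^n,\Pi^{n+1})\leq2^{-n}\epsilon$ for $n\geq0$ and, for $n\geq1$,
\begin{enumerate}
\item[(a)] $g^n=P^n$ on $B_{n/2}$;
\item[(b)] $|P^{n+1}-P^n|\leq2^{-n}$ on $\{\xi\in\C^d:|\xi|\leq n/6\}$;
\item[(c)] $\det DP^{n+1}\geq(1-2^{-n})\det DP^n$ on $B_{n/2}$.
\end{enumerate}
The step from $n$ to $n+1$ has three parts, each of which changes the completion by less than $2^{-n}\epsilon/3$ in $\Delta_n$.

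First, take $O$, $Q_j$ and $\beta_j$ from Proposition~\ref{prop:cells}. By (D1) there are diffeomorphisms $G_j:Q_j\to O$ with $|Q_j|(\beta_j\circ G_j)\det DG_j=1$. Choose distinct integers $m_j$ so large that $\sigma_{m_j}$ is defined on $\overline O$ and its image avoids the bounded set $g^n(V_n)$. The maps $g_j=\sigma_{m_j}\circ G_j$ are admissible, since $\beta_j$ vanishes on $\partial O$. Their images are disjoint from each other and from that of $g^n$. As $\iota\circ g_j=G_j$, the partial coupling $\Lambda^{g_j}$ has the form \eqref{eq:cell}, with $m^j_z$ the point mass at $G_j^{-1}(z)$ for $z\in O$. So $\Lambda^{g^n}+\sum_j\Lambda^{g_j}$ has a completion close to $\Pi^n$.

Second, fix an open ball $D$ containing the closures of all these images, and let $\delta$ be given by Lemma~\ref{lem:absorb} with $K=\iota(\overline D)$. Apply Lemma~\ref{lem:join} to $g^n$ (if $n\geq1$) and the $g_j$. This gives an admissible embedding $g$ of $V_{n+1}$ onto $D$ such that $\Lambda^g$ has a completion close to the previous one, and such that $g=g^n=P^n$ on $B_{n/2}$ if $n\geq1$.

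Third, apply Lemma~\ref{lem:analytic} to $g$ and $P^n$, with $R'=(n+1)/2$ and, if $n\geq1$, $R=n/2$. Set $g^{n+1}=g_t$ and $P^{n+1}=P_t$. Then (a) holds for $n+1$. For small $t$ we have (b) and (c) if $n\geq1$, and Lemma~\ref{lem:absorb}, applied to $\Lambda^g$ with the same $K$, provides $\Pi^{n+1}$. This completes the induction.

By (b) the maps $P^n$ converge, locally uniformly on $\C^d$, to an entire map $P$. By (a) and (c), $\det DP>0$ on $\R^d$. Hence $T=\iota\circ P$ is entire and $\det DT>0$. By (a), $\iota\circ g^n\to T$ pointwise. Lemma~\ref{lem:limit} now gives a weakly continuous family $(\kappa_z)$ which satisfies \eqref{eq:disint} and has $\kappa_z(H)=b(z)$ for every $z$.

Finally, let $h\in C_c(\R^d)$. By \eqref{eq:disint} and a change of variables,
\[
\rho_\lambda(z)\kappa_z(h)=T_*(h\rho_\eta)(z)
\]
for almost every $z$. Both sides are continuous, so equality holds for every $z$. This is \eqref{eq:weights}. Since the weights are strictly positive and $T^{-1}(z)$ is closed, $\supp(\kappa_z)=T^{-1}(z)$.
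\end{proof}

\end{document}
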